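\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C_1}
\newcommand{\cE}{\mathcal E}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\probto}{\xrightarrow{\PP}}
\newcommand{\law}{\xrightarrow{\mathrm d}}
\DeclareMathOperator{\vol}{vol}

\title[Mixing on a random intersection graph: a short proof]{A short proof of the mixing exponent\protect\\ of a heavy-tailed random intersection graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Koval proved that the lazy walk on the giant component of a sparse supercritical random intersection graph has mixing and relaxation times $n^{1/\beta+o_{\PP}(1)}$ when the tail of the feature weights varies regularly with index $-\beta<-2$. Both times lie within a power of $\log n$ of the size of the largest feature. We give a short proof, with the same constants in the lower bounds and smaller logarithmic powers in the upper bounds. The upper bounds rest on one estimate, for the probability that a large component misses a prescribed set. Combined with symmetry it produces the giant component, and combined with a union bound it controls all cuts of that component. The lower bounds follow from Jensen's inequality.
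\end{abstract}
\maketitle

\section{Introduction}
A random walk needs about $s$ steps to leave a clique that has $s$ vertices and about $s$ outgoing edges. A random intersection graph with heavy-tailed weights contains such cliques of polynomial size. Koval~\cite{Kov} showed that, up to logarithmic factors, nothing in the giant component delays the walk more than the largest of them. The main task is to rule out all other bottlenecks. We do this with a single union bound, which exploits the fact that a connected set is determined by its boundary edges and one of its vertices.

We keep the notation of \cite{Kov}. Let $c>0$, $m=\lfloor cn\rfloor$ and $[n]=\{1,\dots,n\}$. Draw independent weights $W_1,\dots,W_m$ with the law of a random variable $W\ge0$. Given the weights, put each vertex of $[n]$ into the feature $F_j$ with probability
\[
 p_j=\min\{1,W_j/(n\sqrt c)\},
\]
independently over vertices and features. The simple graph $G_n$ on $[n]$ is the union of the cliques on $F_1,\dots,F_m$. Set $K_j=|F_j|$ and $K_n^*=\max_jK_j$. Throughout we assume that, for a slowly varying function $\ell$,
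\begin{equation}\label{eq:hyp}
 \bar F(x):=\PP(W>x)=x^{-\beta}\ell(x),\qquad \beta>2,\qquad \nu:=\EE W^2>1.
\end{equation}
In particular $\nu$ is finite. Let $a_n$ satisfy $m\bar F(\sqrt c\,a_n)\to1$.

Denote by $\cC$ a largest component of $G_n$, by $d(v)$ the degree of $v$, and by $\vol(S)$ the sum of the degrees in $S$. The lazy walk on $\cC$ stays put with probability $1/2$ and otherwise moves to a uniform neighbor. Its transition matrix is $P$ and its stationary law is $\pi(v)=d(v)/\vol(\cC)$. With $\lambda_2$ the smallest positive eigenvalue, define
\[
 \tmix(\varepsilon)=\min\Bigl\{t\ge0:\max_{v\in\cC}\|P^t(v,\cdot)-\pi\|_{\rm TV}\le\varepsilon\Bigr\},
 \qquad \trel=1/\lambda_2(I-P).
\]
An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$.

\begin{theorem}[Mixing and relaxation]\label{thm:main}
Suppose that \eqref{eq:hyp} holds. Fix $0<\varepsilon<1$ and let $b_\varepsilon=2\log(1/\varepsilon)/\nu$. For suitable finite constants $C$ and $C_\varepsilon$ and any fixed $\delta>0$, with high probability
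\begin{align}
 (b_\varepsilon-\delta)K_n^*&\le\tmix(\varepsilon)\le C_\varepsilon K_n^*(\log n)^6,\label{eq:mix}\\
 (2/\nu-\delta)K_n^*&\le\trel\le CK_n^*(\log n)^5.\label{eq:rel}
\end{align}
Furthermore $K_n^*/a_n\law Z_\beta$, where $\PP(Z_\beta\le z)=\exp(-z^{-\beta})$ for $z>0$, and
\begin{equation}\label{eq:exp}
 \frac{\log\tmix(\varepsilon)}{\log n}\probto\frac1\beta,\qquad
 \frac{\log\trel}{\log n}\probto\frac1\beta .
\end{equation}
\end{theorem}

This is Theorem~1.1 of \cite{Kov}, with the logarithmic powers $8$ and $7$ lowered to $6$ and $5$. Apart from elementary probability and linear algebra, the proof uses two textbook facts: Cheeger's inequality and the bound on the mixing time in terms of the relaxation time. Both are stated in Section~\ref{sec:upper}. We do not revisit the further results of \cite{Kov} on exit laws, small eigenvalues and pendant paths.

\subsection*{The avoidance estimate}
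Once the weights are averaged out, the features are independent random sets with a common law that is invariant under permutations of $[n]$. Lemma~\ref{lem:avoid} uses this to show that the component of a vertex is unlikely to have $s$ vertices and miss a fixed set $Z$. For small $s/n$ and $|Z|/n$ the bound is about $e^{-\nu s|Z|/n}$. By symmetry, a component of size $s$ misses $Z$ with conditional probability about $e^{-s|Z|/n}$. Since $\nu>1$, components of intermediate size are exponentially rare, so the component of a large feature has linear size.

We then apply the lemma again, with $Z$ a part of this linear component. A set with $k$ boundary edges has $n^{O(k)}$ descriptions, and each one leads to a set of size at least $s$ with probability $e^{-\Omega(s)}$. Thus $k=\Omega(s/\log n)$.

\subsection*{Relation to earlier work}
The only earlier proof known to us is Koval's. Its upper bound takes a linear component from the theory of inhomogeneous random graphs~\cite{BJR}. It extracts a binomial random graph from the features of size two and applies the expansion theorem of Krivelevich, Reichman and Samotij~\cite{KRS} inside that component. It then partitions the remaining vertices into connected blocks and extends a Poincar\'e inequality to them. Our two applications of Lemma~\ref{lem:avoid} replace all of these steps. The lower bound on $\tmix$ in \cite{Kov} goes through the exit law of a clique, which needs a Perron eigenvector, a coupling, and control of every external degree. We need only an upper bound on the total boundary.

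From \cite{Kov} we retain the exposure of the features in two rounds, the replacement of cliques by paths with the resulting comparison of Dirichlet forms, the truncation in Lemma~\ref{lem:boundary}, and the indicator test function for $\trel$.

Several other ingredients have precedents. Sprinkling with a union bound over splittings goes back to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, and \cite{KRS} applies it to sets with few boundary edges in a connected graph. Closing the boundary of a set to turn it into a component is the device behind Pete's isoperimetric bounds for percolation clusters~\cite{CP,Pete}. Expansion of connected sets is central to the work of Fountoulakis and Reed~\cite{FR} on the Erd\H{o}s--R\'enyi giant, whose mixing time has order $(\log n)^2$~\cite{BKW,FR}. The gap in component sizes is classical~\cite{ER}, and in our derivation of it $Z$ plays the part of the ghost field of percolation theory~\cite{AB}. The convexity bound in Lemma~\ref{lem:trap} is also known; see Oveis Gharan and Trevisan~\cite{OT} for a stronger form.

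\section{The largest feature and its boundary}\label{sec:largest}

Since $\log\ell(x)=o(\log x)$, the definition of $a_n$ gives $a_n=n^{1/\beta+o(1)}$.

\begin{lemma}[Size]\label{lem:size}
For each $z>0$ we have $m\,\PP(K_1>za_n)\to z^{-\beta}$. Consequently $K_n^*/a_n\law Z_\beta$ and $\log K_n^*/\log n\probto1/\beta$.
\end{lemma}

\begin{proof}
Put $x=za_n$ and fix $0<\eta<1$. Given $W_1$, the size $K_1$ is binomial with mean $\min\{n,W_1/\sqrt c\}$, and $(1+\eta)x\le n$ for large $n$. Chernoff's bounds therefore give $\eta'=\eta'(\eta)>0$ with
\[
 \bar F\bigl((1+\eta)\sqrt c\,x\bigr)-e^{-\eta'x}\le\PP(K_1>x)\le\bar F\bigl((1-\eta)\sqrt c\,x\bigr)+e^{-\eta'x}.
\]
After multiplication by $m$ the outer expressions tend to $((1\pm\eta)z)^{-\beta}$. Let $\eta\to0$. As the $K_j$ are independent, $\PP(K_n^*\le x)=(1-\PP(K_1>x))^m\to\exp(-z^{-\beta})$. The last claim follows because $0<Z_\beta<\infty$ almost surely.
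\end{proof}

Write $\partial S$ for the set of edges of $G_n$ with exactly one end in $S$.

\begin{lemma}[Boundary]\label{lem:boundary}
Fix $\eta>0$. With high probability every feature $S$ of size $K_n^*$ satisfies $|\partial S|\le(\nu+\eta)|S|$.
\end{lemma}

\begin{proof}
Condition on $F_j=S$, where $|S|=s\ge1$. This does not affect the other features. We have $|\partial S|\le\sum_{h\ne j}X_h$ with $X_h=|F_h\cap S|\,|F_h\setminus S|$. Given $W_h$, the two factors are independent binomials with means at most $sp_h$ and $np_h$. Hence
\[
 \EE[X_h\mid W_h]\le\frac sm W_h^2,\qquad
 \EE[X_h^2\mid W_h]\le\frac sm W_h^2\,(1+W_h/\sqrt c)^2 .
\]
For $B<\infty$, the sum of the terms with $W_h\le B$ thus has mean at most $\nu s$ and variance at most $C_Bs$, where $C_B=B^2(1+B/\sqrt c)^2$. The sum of the other terms has mean at most $s\,\EE[W^2;W>B]$. By the inequalities of Chebyshev and Markov,
\[
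 \PP\bigl(|\partial S|>(\nu+\eta)s\bigm|F_j=S\bigr)\le g_B(s):=\frac{4C_B}{\eta^2s}+\frac2\eta\,\EE[W^2;W>B].
\]
For any $z>0$, the conclusion of the lemma therefore fails with probability at most
\[
 \PP(K_n^*\le za_n)+m\,\PP(K_1>za_n)\,g_B(za_n).
\]
Use Lemma~\ref{lem:size} and let $n\to\infty$, then $B\to\infty$, then $z\to0$.
\end{proof}

\section{Trapping in a clique}\label{sec:lower}

The next lemma is deterministic. It converts a bound on the boundary of a clique into both lower bounds.

\begin{lemma}\label{lem:trap}
Consider the lazy walk on a finite connected simple graph. Let $S$ be a clique of size $s\ge2$ with $|\partial S|\le bs$, where $b>0$, and suppose that $\phi:=b/(2(s-1))<1$. Then $\trel\ge(1-\pi(S))/\phi$, and for every integer $t\ge0$,
\[
 \max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}\ge(1-\phi)^t-\pi(S).
\]
\end{lemma}

\begin{proof}
The function $f=\mathbf1_S/\sqrt{\pi(S)}$ has norm one in $L^2(\pi)$ and variance $1-\pi(S)$. Since $\vol(S)\ge s(s-1)$,
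\[
 \langle f,(I-P)f\rangle_\pi=\frac{|\partial S|}{2\vol(S)}\le\phi .
\]
The variational formula for $\lambda_2$ gives the first claim. By laziness the eigenvalues of $P$ lie in $[0,1]$, where $y\mapsto y^t$ is convex. Expanding $f$ in an orthonormal eigenbasis and applying Jensen's inequality, we get
\[
 \sum_{x\in S}\frac{\pi(x)}{\pi(S)}P^t(x,S)=\langle f,P^tf\rangle_\pi\ge\langle f,Pf\rangle_\pi^{\,t}\ge(1-\phi)^t .
\]
So some $x\in S$ has $P^t(x,S)-\pi(S)\ge(1-\phi)^t-\pi(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are contained in Proposition~\ref{prop:upper} below, and the limit law is in Lemma~\ref{lem:size}. For the lower bounds fix $0<\eta<1-\varepsilon$ and let $S$ be a feature of size $s=K_n^*$. By Lemma~\ref{lem:size}, $s/\log n\to\infty$ and $s^2/n\to0$ in probability. Proposition~\ref{prop:upper} and Lemma~\ref{lem:boundary} then show that, with high probability,
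\[
 S\subseteq\cC,\qquad |\partial S|\le(\nu+\eta)s,\qquad
 \pi(S)\le\frac{s^2+(\nu+\eta)s}{\rho n}\le\eta .
\]
Apply Lemma~\ref{lem:trap} with $b=\nu+\eta$ and $t=\tmix(\varepsilon)$. It gives
\[
 \trel\ge\frac{2(1-\eta)}{\nu+\eta}(s-1),\qquad
 \tmix(\varepsilon)\ge\frac{\log(\varepsilon+\eta)}{\log(1-\phi)}
 =\Bigl(\frac{2\log(1/(\varepsilon+\eta))}{\nu+\eta}+o_{\PP}(1)\Bigr)s .
\]
Choosing $\eta$ small in terms of $\delta$ completes \eqref{eq:mix} and \eqref{eq:rel}. These bounds and Lemma~\ref{lem:size} imply \eqref{eq:exp}.
\end{proof}

\section{Cuts of a spanning multigraph}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Fix $0<\varepsilon<1$. There are positive constants $\rho$, $L$, $C$ and $C_\varepsilon$ such that, with high probability, $|\cC|\ge\rho n$, no other component has more than $L\log n$ vertices, and
\[
 \trel\le CK_n^*(\log n)^5,\qquad \tmix(\varepsilon)\le C_\varepsilon K_n^*(\log n)^6 .
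\]
\end{proposition}

The \emph{path} of a feature joins its members in increasing order. Give the $i$th edge of the path of $F_j$ the label $(j,i)\in[m]\times[n]$. Let $J$ be the multigraph on $[n]$ formed by all $m$ paths. Its components have the same vertex sets as those of $G_n$. We write $\partial_JS$ for the set of edges of $J$ with exactly one end in $S$.

A feature meets both of two given disjoint sets, of sizes $s$ and $z$, with probability
\[
 \psi(s,z)=\EE\bigl[(1-(1-p_1)^s)(1-(1-p_1)^z)\bigr].
\]
Fix $0<u\le1$. For $s\le un$ we have $1-(1-p)^s\ge sp/(1+sp)\ge sp/(1+unp)$, and likewise for $z$. Since $np_1\to W_1/\sqrt c$, bounded convergence gives, uniformly over $s,z\le un$,
\begin{equation}\label{eq:psi}
 m\,\psi(s,z)\ge(\nu_u-o(1))\frac{sz}n,\qquad
 \nu_u:=\EE\frac{W^2}{(1+uW/\sqrt c)^2}.
\end{equation}
Here $\nu_u>0$, and $\nu_u\uparrow\nu$ as $u\downarrow0$.

\begin{lemma}[Avoidance]\label{lem:avoid}
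Add the paths of $r$ independent copies of $F_1$ to a deterministic multigraph $H$ on $[n]$, and let $S_v$ be the resulting component of a given vertex $v$. For every nonempty $Z\subseteq[n]$ and every integer $s\ge1$,
\[
 \PP\bigl(|S_v|\ge s,\ S_v\cap Z=\emptyset\bigr)\le e^{-r\psi(s,|Z|)} .
\]
\end{lemma}

\begin{proof}
We may assume $s+|Z|\le n$. Call a feature \emph{hidden} if it meets $Z$. Reveal which of the $r$ features are hidden, and reveal the members of all the others. The number $N$ of hidden features is binomial with parameters $r$ and $\alpha=\PP(F_1\cap Z\ne\emptyset)>0$. Let $S'$ be the component of $v$ in the union of $H$ and the revealed paths.

If $S_v$ misses $Z$, then no hidden feature meets $S_v$, and so $S_v=S'$. The event in the lemma thus requires that $S'$ be a subset of $[n]\setminus Z$ of size at least $s$, and that every hidden feature miss $S'$. Given what was revealed, $S'$ is fixed and the hidden features are independent copies of $F_1$ conditioned to meet $Z$. Each of them meets a given $s$-element subset of $[n]\setminus Z$ with probability $\psi/\alpha$, where $\psi=\psi(s,|Z|)$. The probability in question is therefore at most
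\[
 \EE(1-\psi/\alpha)^N=(1-\psi)^r\le e^{-r\psi}.\qedhere
\]
\end{proof}

Fix $q\in(1/\nu,1)$ and put $m'=\lfloor qm\rfloor$. Let $J'$ consist of the paths of the first $m'$ features, and let $U$ be the vertex set of a largest component of $J'$, chosen by a fixed rule.

\begin{lemma}[A linear component]\label{lem:linear}
For some $\rho>0$, with high probability $|U|\ge\rho n$.
\end{lemma}

\begin{proof}
Since $q\nu>1$, we can choose $0<\rho<1/2$ with $q\nu_\rho>1/(1-2\rho)$. Let $S_v$ be the component of $v$ in $J'$. Put $z=\lfloor\rho n\rfloor$, fix a set $Z\not\ni v$ of size $z$, and let $1\le s\le z$. The law of the partition into components is invariant under permutations of $[n]$. Given $|S_v|=s$, the set $S_v\setminus\{v\}$ is therefore uniform among the $(s-1)$-element subsets of $[n]\setminus\{v\}$. It misses $Z$ with probability
\[
 \prod_{i=1}^{s-1}\Bigl(1-\frac z{n-i}\Bigr)\ge\Bigl(1+\frac z{n-2z}\Bigr)^{-s}\ge\exp\Bigl(-\frac{sz}{(1-2\rho)n}\Bigr).
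\]
Compare this with Lemma~\ref{lem:avoid}, for $H$ without edges and $r=m'$. By \eqref{eq:psi}, there is a constant $\gamma>0$ such that for large $n$ and all $1\le s\le z$,
\[
 \PP(|S_v|=s)\le\exp\Bigl(-\Bigl(q\nu_\rho-\frac1{1-2\rho}-o(1)\Bigr)\frac{sz}n\Bigr)\le e^{-\gamma s}.
\]
Put $x=(2/\gamma)\log n$. Summing over $v$ and $s$ shows that, with probability $1-O(1/n)$, no component of $J'$ has its size in $[x,\rho n]$. On the other hand,
\[
 \PP\Bigl(\max_{j\le m'}K_j\le x\Bigr)=\PP(K_n^*\le x)^{m'/m}\longrightarrow0
\]
by Lemma~\ref{lem:size}. So with high probability some component of $J'$ has more than $x$ vertices, and hence more than $\rho n$.
\end{proof}

The remaining features now control all cuts at once, including those that do not touch $U$.

\begin{lemma}[Cuts]\label{lem:cuts}
For some constant $L$, with high probability every set $S\subseteq[n]$ that is connected in $J$ and contains at most half of $U$ satisfies
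\begin{equation}\label{eq:cuts}
 |S|\le L\,(|\partial_JS|+1)\log n .
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=(1-q)\nu_1\rho/8$, $L=3/\kappa$ and $s_k=\lceil L(k+1)\log n\rceil$. Fix a vertex $v$ and a set $Q\subseteq[m]\times[n]$ of $k\ge0$ labels. Let $J-Q$ be the result of deleting from $J$ the edges with labels in $Q$, and let $S_v$ be the component of $v$ in $J-Q$. Consider the event
\[
 \mathcal B(v,Q)=\bigl\{|U|\ge\rho n,\ \ |S_v|\ge s_k,\ \ |S_v\cap U|\le|U|/2\bigr\}.
\]
Suppose that $|U|\ge\rho n$ and that a set $S$ as in the lemma violates \eqref{eq:cuts}. Take $v\in S$ and let $Q$ be the set of labels of $\partial_JS$. Then $S_v=S$, so $\mathcal B(v,Q)$ occurs. By Lemma~\ref{lem:linear} it suffices to show that with high probability none of these events occurs. Only those $k$ with $s_k\le n$ matter, and they satisfy $k\le n/(L\log n)$.

Condition on the first $m'$ features and on the at most $k$ features whose indices appear in $Q$. Then $J-Q$ is a fixed multigraph together with the paths of $r$ independent copies of $F_1$, where $r\ge m-m'-k\ge(1-q)m/2$ for large $n$. The deletion breaks the component $U$ of $J'$ into at most $k+1$ connected pieces, which are determined by the conditioning. Each piece lies inside $S_v$ or is disjoint from it. On $\mathcal B(v,Q)$ the component $S_v$ therefore misses a union $Z$ of pieces with $|Z|\ge\rho n/2$, namely $U\setminus S_v$.

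There are at most $2^{k+1}$ such unions. For each of them, \eqref{eq:psi} with $u=1$ gives $r\psi(s_k,|Z|)\ge\kappa s_k$ for large $n$. By Lemma~\ref{lem:avoid},
\[
 \PP(\mathcal B(v,Q))\le2^{k+1}e^{-\kappa s_k}\le(2n^{-3})^{k+1}.
\]
For each $k$ there are at most $(mn)^{k+1}$ pairs $(v,Q)$. The total probability is at most $\sum_{k\ge0}(2m/n^2)^{k+1}=O(1/n)$.
\end{proof}

For a multigraph $\Gamma$ let $\cE_\Gamma(f)$ be the sum of $(f(x)-f(y))^2$ over its edges $xy$, counted with multiplicity. We now state the two standard inequalities. Suppose that $\Gamma$ is loopless with vertex set $V$, that its degrees are at most $\Delta$, and that every $S$ with $|S|\le|V|/2$ has at least $h|S|$ boundary edges, where $h>0$. Then, for all $f:V\to\mathbb R$,
\begin{equation}\label{eq:cheeger}
 \min_{a\in\mathbb R}\sum_{v\in V}(f(v)-a)^2\le\frac{2\Delta}{h^2}\,\cE_\Gamma(f).
\end{equation}
This is Cheeger's inequality \cite[Chapter 13]{LPW} for the chain that crosses each incident edge with probability $1/\Delta$. Second, every finite irreducible lazy reversible chain satisfies \cite[Chapter 12]{LPW}
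\begin{equation}\label{eq:mixrel}
 \tmix(\varepsilon)\le\Bigl\lceil\trel\log\frac1{\varepsilon\min_v\pi(v)}\Bigr\rceil .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Assume the conclusions of Lemmas~\ref{lem:linear} and~\ref{lem:cuts}. A component of $J$ that does not contain $U$ is disjoint from $U$ and has empty boundary, so it has at most $L\log n$ vertices. Hence $U\subseteq\cC$ for large $n$, and the claims about component sizes follow.

Let $S$ be a nonempty proper subset of $\cC$. One of $S$ and $\cC\setminus S$ contains at most half of $U$; call it $T$. The components of $J[T]$ have nonempty boundaries in $J$, and these boundaries partition $\partial_JS$. Summing \eqref{eq:cuts} over these components gives
\begin{equation}\label{eq:expansion}
 \min\{|S|,|\cC\setminus S|\}\le|T|\le2L\,|\partial_JS|\log n .
\end{equation}

The number of features containing a given vertex is binomial, with mean at most $\mu=\sqrt c\,\EE W$. It is at least $i$ with probability at most $\mu^i/i!$, which is $o(1/n)$ for $i=\lceil\log n\rceil$. So with high probability no vertex lies in more than $\log n$ features. Then the degrees of $J$ are at most $2\log n$, the degrees of $G_n$ are at most $K_n^*\log n$, and each edge of $G_n$ appears at most $\log n$ times in $J$. Apply \eqref{eq:cheeger} to $J[\cC]$, with $\Delta=2\log n$ and $h=1/(2L\log n)$ from \eqref{eq:expansion}. For every $f:\cC\to\mathbb R$ we obtain
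\begin{align*}
 \min_a\sum_{v\in\cC}d(v)(f(v)-a)^2
 &\le K_n^*\log n\cdot16L^2(\log n)^3\,\cE_{J[\cC]}(f)\\
 &\le16L^2K_n^*(\log n)^5\,\cE_{G_n[\cC]}(f).
\end{align*}
The left side equals $\vol(\cC)\operatorname{Var}_\pi f$, while $\cE_{G_n[\cC]}(f)=2\vol(\cC)\langle f,(I-P)f\rangle_\pi$. Thus $\trel\le32L^2K_n^*(\log n)^5$. Since $\min_v\pi(v)\ge n^{-2}$, the bound on $\tmix(\varepsilon)$ follows from \eqref{eq:mixrel}.
\end{proof}

\end{document}
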